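\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\sE{{\mathfrak E}} \def\sG{{\mathfrak G}} \def\sH{{\mathfrak H}}
\def\sK{{\mathfrak K}} \def\sN{{\mathfrak N}} \def\sP{{\mathfrak P}}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}}
\def\cD{{\mathcal D}} \def\cF{{\mathcal F}} \def\cN{{\mathcal N}} \def\cQ{{\mathcal Q}}
\def\wt{\widetilde} \def\wh{\widehat} \def\ve{\varepsilon}
\def\RE{{\rm Re\,}} \def\dom{{\rm dom\,}} \def\ran{{\rm ran\,}}
\def\supp{{\rm supp\,}} \def\uphar{{\upharpoonright\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Orthogonal dynamics and memory kernels]
{Orthogonal dynamics in the Mori--Zwanzig formalism and the uniqueness of their memory kernels}
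\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the orthogonal dynamics equation for a Hamiltonian system in canonical equilibrium, projected by the conditional expectation with respect to some of its degrees of freedom. Weak solutions are known to exist, but their uniqueness has remained open. We parametrize all reversible solution semigroups by nonnegative selfadjoint relations and describe their memory kernels by Stieltjes families. Unitary solution groups always exist. Uniqueness is proved under growth conditions which cover all confining potentials with bounded Hessian, the quartic Fermi--Pasta--Ulam chain, and Hald's system. In general uniqueness fails, and our exponent for the fluctuating force is sharp: an explicit bounded analytic perturbation of the harmonic oscillator has infinitely many unitary orthogonal dynamics, all with different memory kernels.
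\end{abstract}
\maketitle

\section{Introduction}

This paper is about the orthogonal dynamics of Zwanzig \cite{Z} and Mori \cite{M}, the evolution which produces the noise and the memory kernel in the generalized Langevin equation of a subsystem. It is the starting point of many methods of coarse graining and model reduction; see, e.g., \cite{CHK}. It is usually written as $e^{tQL}$, where $L$ is the Liouville operator and $I-Q$ is a projection of infinite rank. We ask whether this expression has a unique meaning.

To fix the setting, let
\[
 H=\tfrac12|p|^2+\tfrac12|\eta|^2+U(x,y),\qquad (x,p)\in\dR^{2m},\quad (y,\eta)\in\dR^{2n}.
\]
The variables $(x,p)$ are called \textit{resolved}, and $q=(x,y)$. It is assumed throughout that $U\in C^\infty$, that $U$ and each of its derivatives grow at most polynomially, and that
\begin{equation}\label{conf}
 U(q)\ge \max\{1,c|q|^\delta\}\quad\text{for some } c,\delta>0 .
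\end{equation}
Multiplication by $e^{-H/2}$ identifies the $L^2$-space of the canonical measure with $\sH=L^2(\dR^{2m+2n})$. It does not change the Liouville operator
\[
 L=p\cdot\nabla_x+\eta\cdot\nabla_y-\nabla_xU\cdot\nabla_p-\nabla_yU\cdot\nabla_\eta ,
\]
the skew-selfadjoint generator of the Hamiltonian flow. Introduce the free energy $\cF$, the resolved energy $\wh H$, and the \textit{fluctuating force} $G$ by
\[
 \cF(x)=-\log\int e^{-U-|\eta|^2/2}\,dy\,d\eta,\qquad \wh H=\tfrac12|p|^2+\cF,\qquad G=\nabla_xU-\nabla\cF .
\]
Put $h=H-\wh H$ and $\rho=e^{-h/2}$, so that $\int\rho^2dy\,d\eta=1$. Zwanzig's projection, the conditional expectation given $(x,p)$, now reads
\[
 Pv=(\Pi v)\rho,\qquad \Pi v=\int v\rho\,dy\,d\eta .
\]
Finally, let $Jv(x,p,y,\eta)=v(x,-p,y,-\eta)$ and
\[
 Q=I-P,\qquad \sK=\ran Q,\qquad \cD=QC_c^\infty,\qquad S=QL\uphar(\dom L\cap\sK).
\]

\begin{definition}\label{def}
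An \textit{orthogonal dynamics} is a strongly continuous contraction semigroup $T(t)$ in $\sK$ whose generator extends $S$. It is \textit{reversible} if $T(t)^*=JT(t)J$. Its \textit{memory kernel} is
\[
 K(t;a,a')=\bigl(T(t)QL(a\rho),QL(a'\rho)\bigr),\qquad a,a'\in C_c^\infty(\dR^{2m}).
\]
A \textit{weak solution} with initial value $u_0\in\sK$ is a function $u\in L^1(0,t_0;\sK)$ such that, for each $v\in\cD$ and almost all $t$,
\begin{equation}\label{weak}
 (u(t),v)=(u_0,v)-\int_0^t(u(s),Lv)\,ds .
\end{equation}
\end{definition}

For projections of finite rank there is no difficulty, since a compression to a subspace of finite codimension preserves selfadjointness \cite{St}. Givon, Hald, and Kupferman \cite{GHK} obtained classical solutions in that case. For conditional expectations they proved only the existence of weak solutions. Widder \cite{W} has recently extended the existence theorem to nonstationary non-Hamiltonian systems. He shows that sufficiently regular solutions are unique, and leaves the existence of unique solutions open. For abstract operators it is known that a compression need not be essentially selfadjoint; criteria in terms of Weyl functions are given in \cite{DHM}. To our knowledge it has not been decided whether this can happen for a smooth Hamiltonian system.

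Our point of view comes from Arlinski\u{\i} and Hassi \cite{AH}, who represent Stieltjes families by compressed resolvents. Their basic device is an exchange of components in the graph of a relation. It turns nonnegative selfadjoint relations into maximal accretive relations which are selfadjoint in an indefinite metric. Reversibility is exactly such an indefinite selfadjointness, so the device applies to orthogonal dynamics. Moreover, the spectrum of the compression $QLQ$ is located by the zeros of the compressed resolvent of $L$. A moving zero of this kind produces our counterexample.

The following results are obtained.
\begin{itemize}
\item The reversible orthogonal dynamics are in one-to-one correspondence with the nonnegative selfadjoint relations in $\ker(I-S^*)$, and unitary ones always exist (Theorem \ref{param}). Different dynamics have different memory kernels, and the corresponding Stieltjes families lie between two extreme ones (Theorem \ref{memory}).

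\item The orthogonal dynamics is unique and unitary, and weak solutions are unique, if $|\nabla^2U|\le CU^2$ and $|G|\le CU^{1/2}$. Theorem \ref{unique} gives a more general condition, which also covers the quartic Fermi--Pasta--Ulam chain and Hald's system (Proposition \ref{examples}).

\item For the potential
\begin{equation}\label{Ugamma}
 U=2+\tfrac12(x^2+|y|^2)+e^{-|y|^2}\bigl(y_1\cos\theta(x)+y_2\sin\theta(x)\bigr),
\end{equation}
where $x\in\dR$, $y\in\dR^2$, $\theta(x)=(1+x^2)^{\gamma/2}$, and $\gamma>0$, uniqueness holds if and only if $\gamma\le2$ (Theorem \ref{counter}). Hence the exponent $1/2$ above cannot be increased.
\end{itemize}
We do not treat singular potentials or nonlinear collective variables, and we do not decide uniqueness for all polynomial potentials.

\medskip
{\bf Notations.}
Operators are identified with their graphs, and elements of a linear relation are written as $\{u,u'\}$. For subspaces $\sG,\sG'$ the product $\sG\times\sG'$ is regarded as a relation. Nonnegative selfadjoint relations are ordered by their closed forms. A \textit{Stieltjes family} is a Nevanlinna family which continues holomorphically to $(-\infty,0)$ and is nonnegative there \cite[Definition 1.2]{AH}. The norm in $L^2(dy\,d\eta)$, for fixed $(x,p)$, is denoted by $\|\cdot\|_*$, and $t_+=\max\{t,0\}$. The letters $c,C$ stand for positive constants which may change from line to line and never depend on $R$, $\ve$, $z$, or $u$. We fix a nonincreasing $\zeta\in C^\infty(\dR)$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$.

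\section{Orthogonal dynamics, nonnegative relations, and Stieltjes families}

\subsection{The compressed Liouville operator}
The flow is complete and leaves $C_c^\infty$ invariant. Hence $C_c^\infty$ is a core of $L$, and $\dom L$ consists of all $v\in\sH$ with $Lv\in\sH$ in the sense of distributions. By \eqref{conf}, $\cF$ is smooth and $\Pi$ maps $C_c^\infty$ into $C_c^\infty(\dR^{2m})$. Direct differentiation gives
\begin{equation}\label{Lh}
 Lh=-L\wh H=p\cdot G,\qquad L\rho=-\tfrac12(p\cdot G)\rho,\qquad \int G\rho^2dy\,d\eta=0 .
\end{equation}
Therefore, for $a\in C_c^\infty(\dR^{2m})$,
\begin{equation}\label{QLP}
 QL(a\rho)=-\rho\,G\cdot(\nabla_p+\tfrac12p)a .
\end{equation}
Both $a\rho$ and \eqref{QLP} are Schwartz functions. So $\cD\subset\dom S$, and the space $\sN$ of all functions \eqref{QLP} also lies in $\dom S$. The operator $S$ is densely defined and skew-symmetric in $\sK$. Since $JP=PJ$ and $JL=-LJ$, we have $JS=-SJ$ and $J\cD=\cD$.

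\begin{lemma}\label{basic}
{\rm (i)} If $e^{-tB}$ is an orthogonal dynamics, then $B^*\supset S$. Its orbits are weak solutions, and they satisfy \eqref{weak} for all $v\in\dom S$.

{\rm (ii)} If $S\uphar\cD$ is essentially skew-selfadjoint, then the unitary group $e^{t\overline S}$ is the only orthogonal dynamics, and its orbits are the only weak solutions.
\end{lemma}

\begin{proof}
(i) The form $(Bu,v)+(u,Bv)$ is nonnegative on $\dom B$ and vanishes for $u=v\in\dom S$. By the Cauchy--Schwarz inequality it vanishes whenever $v\in\dom S$. Thus $B^*v=Sv$, and \eqref{weak} follows.

(ii) The operator $\overline S$ has no proper dissipative extension. If $u$ is a weak solution, then $u(t)=u_0+\overline S\int_0^tu(s)\,ds$ for almost all $t$. Applying the spectral projections of $\overline S$ for bounded sets gives $u(t)=e^{t\overline S}u_0$.
\end{proof}

\subsection{Parametrization of reversible dynamics}
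Let $\sK_\pm=\ker(J\mp I)\cap\sK$, with orthogonal projections $P_\pm$, and put
\[
 \sP\{u,u'\}=\{P_+u'+P_-u,\;P_+u+P_-u'\}.
\]
We use the following facts from \cite[Proposition 2.1 and Theorem 3.5]{AH}.

\begin{proposition}\label{AHprop}
The involution $\sP$ preserves skew-selfadjointness. It maps the nonnegative selfadjoint relations in $\sK$ onto the maximal accretive relations $B$ with $B^*=JBJ$. For each such $B$ there is a Stieltjes family $\cQ$ in $\sK_+$ such that
\begin{equation}\label{Qdef}
 P_+(B-\lambda)^{-1}\uphar\sK_+=(\cQ(\lambda)-\lambda)^{-1},\qquad \RE\lambda<0 .
\end{equation}
\end{proposition}

Let $\sG_\pm$ be the closure of $(I-S)(\dom S\cap\sK_\pm)$. These subspaces are orthogonal, because $S$ is skew-symmetric and maps $\dom S\cap\sK_\pm$ into $\sK_\mp$. Hence
\[
 \sK=\sG_-\oplus\sE\oplus\sG_+,\qquad \sE=\ker(I-S^*).
\]
Since $J\sE=\ker(I+S^*)$, both defect numbers of $S$ equal $\dim\sE$.

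\begin{theorem}\label{param}
The formula
\begin{equation}\label{BTheta}
 B_\Theta=\sP(\wt A_\Theta),\qquad \wt A_\Theta=(\sG_-\times\{0\})\oplus\Theta\oplus(\{0\}\times\sG_+),
\end{equation}
gives a bijection between the nonnegative selfadjoint relations $\Theta$ in $\sE$ and the reversible orthogonal dynamics $e^{-tB_\Theta}$. The dynamics is unitary precisely when $\Theta=\sE_0\times(\sE\ominus\sE_0)$ for a closed subspace $\sE_0\subset\sE$. In particular, a unitary orthogonal dynamics always exists.
\end{theorem}

\begin{proof}
A maximal accretive relation extending the densely defined operator $-S$ is an operator. So the reversible orthogonal dynamics correspond to the maximal accretive relations $B\supset-S$ with $B^*=JBJ$. For $u_\pm\in\dom S\cap\sK_\pm$,
\[
 \sP\{u_+,-Su_+\}=\{0,(I-S)u_+\},\qquad \sP\{u_-,-Su_-\}=\{(I-S)u_-,0\}.
\]
Thus $\sP(-\overline S)=\sG_-\times\sG_+$. By Proposition \ref{AHprop} it remains to list the nonnegative selfadjoint extensions of this relation. Such an extension has its domain orthogonal to $\sG_+$ and its range orthogonal to $\sG_-$, so it has the form $\wt A_\Theta$. The converse is clear. Finally, $B_\Theta$ is skew-selfadjoint if and only if $\Theta=-\Theta$. This means that $\Theta$ is the product of its kernel and its multivalued part.
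\end{proof}

\subsection{Memory kernels}
If $a$ is odd in $p$, then $f=QL(a\rho)$ belongs to $\sK_+$. By \eqref{Qdef}, the Laplace transform of $K(t;a,a)$ at $z>0$ is then $((\cQ_\Theta(-z)+z)^{-1}f,f)$, where $\cQ_\Theta$ is the Stieltjes family of $B_\Theta$.

\begin{theorem}\label{memory}
{\rm (i)} For $z>0$ the operator $(\cQ_\Theta(-z)+z)^{-1}$ is nondecreasing in $\Theta$. It therefore lies between its values for the two unitary dynamics with $\sE_0=\sE$ and $\sE_0=\{0\}$.

{\rm (ii)} Two orthogonal dynamics with the same memory kernel coincide.
\end{theorem}

\begin{proof}
(i) Let $g\in\sK_+$ and $u=(B_\Theta+z)^{-1}g$. Applying $\sP$ to $\{u,g-zu\}$ gives
\[
 \{k,\;z^{-1}g-Wk\}\in\wt A_\Theta,\qquad k=g-zP_+u+P_-u,\quad W=z^{-1}P_++zP_- .
\]
Hence $k=z^{-1}(\wt A_\Theta+W)^{-1}g$ and
\[
 (\cQ_\Theta(-z)+z)^{-1}=z^{-1}-z^{-2}P_+(\wt A_\Theta+W)^{-1}\uphar\sK_+ .
\]
The operator $(\wt A_\Theta+W)^{-1}$ is nonincreasing in $\Theta$.

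(ii) Suppose that $u\in\sK$ is orthogonal to $\sN$ and to $(I\pm S)\cD$ for one choice of the sign. Then for $v\in C_c^\infty$,
\[
 (u,(I\pm L)v)=(u,(I\pm S)Qv)\pm(u,QLPv)=0,
\]
so $u=0$. Now let $e^{-tB_1}$ and $e^{-tB_2}$ have the same kernel, and put $Y=(B_1+I)^{-1}-(B_2+I)^{-1}$. Then $Y\sN\perp\sN$. By Lemma \ref{basic}, $Y$ vanishes on $(I-S)\cD$ and $Y^*$ vanishes on $(I+S)\cD$. The first observation, applied to $u\in Y\sN$, gives $Y\sN=\{0\}$. Applied next to $u\in\ran Y^*$, it gives $Y=0$.
\end{proof}

\begin{remark}\label{GLE}
Every orthogonal dynamics yields a generalized Langevin equation, so this equation does not select one of them. Indeed, let $f(t)=T(t)QL(a\rho)$, and define a functional on $\dom L$ by $\langle k(t),v\rangle=-(f(t),Lv)-(f'(t),v)$. It vanishes on $\dom L\cap\sK$ and equals $-K(t;a,a')$ at $v=a'\rho$. Differentiating $(f(s),e^{-(t-s)L}v)$ in $s$ shows that, as functionals on $\dom L$,
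\[
 \frac d{dt}e^{tL}(a\rho)=e^{tL}PL(a\rho)+\int_0^te^{(t-s)L}k(s)\,ds+f(t).
\]
\end{remark}

\section{Uniqueness of the orthogonal dynamics}

\begin{theorem}\label{unique}
Assume that, for some $\nu\in[\frac12,1]$,
\begin{equation}\label{growth}
 |\nabla^2U|\le CU^{2\nu},\qquad |G|\le C\bigl(U^{1/2}+(U-\cF)_+^{1/(2\nu)}\bigr).
\end{equation}
Then $S\uphar\cD$ is essentially skew-selfadjoint. Hence there is exactly one orthogonal dynamics, it is a unitary group, and weak solutions are unique.
\end{theorem}

The proof is a commutator argument in the tradition of Friedrichs and of DiPerna and Lions \cite{DL}. The difficulty is that a cutoff in $H$ does not commute with $P$, while a cutoff in $\wh H$ does not commute with $L$. We use a cutoff which commutes with $P$ up to an exponentially small error. We then average the mollifier over exponentially many scales.

\subsection{Cutoff functions}
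Let $R\ge1$ and $r=R^\nu$, so that $R^{1/2}\le r\le R$. Put
\[
 \wh\partial=(r^{-1}\nabla_x,\nabla_p),\quad \check\partial=(r^{-1}\nabla_y,\nabla_\eta),\quad \partial=(\wh\partial,\check\partial),
\]
and let $N=-\partial\cdot\partial$ and $\wh N=-\wh\partial\cdot\wh\partial$. With $\tau(t)=\int_0^t(1-\zeta(s))\,ds$ define
\[
 \chi=\zeta\bigl(R^{-1}(\wh H+r\tau(h/r))\bigr),\qquad \Omega_R=\{(x,p):\wh H\le2R\}.
\]
Note that $\chi\to1$ pointwise as $R\to\infty$, and that $|p|\le CR^{1/2}$ on $\Omega_R$.

\begin{lemma}\label{cutoff}
Under the assumption \eqref{growth}:
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item $\supp\chi\subset\{\wh H\le2R,\;H\le4R\}$ and $|L\chi|\le C$;
\item $\|\Pi(\chi^2u)\|\le CR^Ce^{-r/4}\|u\|$ for $u\in\sK$;
\item $\|G\rho\|_*\le CR^{1/2}$ on $\Omega_R$;
\item $\|\partial(\chi\rho)\|_*\le C$ and $\|\wh N(\chi\rho)\|_*\le CR^C$.
\end{enumerate}
\end{lemma}

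\begin{proof}
(i) The first claim follows from $\tau(t)\ge(t-2)_+$. By \eqref{Lh},
\[
 |L\chi|\le CR^{-1}\zeta(h/r)\,|p|\,|G| .
\]
On the support of $L\chi$ we have $U\le4R$ and $U-\cF\le h\le2r$. There $|G|\le CR^{1/2}$ by \eqref{growth}.

(ii) Let $\wh\chi=\zeta(\wh H/R)$. Since $\Pi u=0$, we have $\Pi(\chi^2u)=\Pi((\chi^2-\wh\chi^2)u)$. The function $\chi^2-\wh\chi^2$ vanishes unless $(x,p)\in\Omega_R$ and $h>r$. Now apply Lemma \ref{moments} (ii).

(iii) Where $h\le r$ we have $U\le3R$, hence $|G|\le CR^{1/2}$. The region $h>r$ contributes $O(1)$ by Lemma \ref{moments}.

(iv) Let $(x,p)\in\Omega_R$. The components of $\partial h$ are $G/r$, $0$, $\nabla_yU/r$, and $\eta$. Integration by parts and Lemma \ref{moments} (iii) give
\[
 \|\rho\nabla_yU\|_*^2=\int(\Delta_yU)\rho^2dy\,d\eta\le Cr^2 .
\]
Together with (iii) this yields $\|\rho\,\partial h\|_*\le C$. By Lemmas \ref{moments} and \ref{gradient},
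\[
 |\nabla\cF|\le\int|\nabla_xU|\rho^2dy\,d\eta\le CR^{1/2}r,
\]
so $|\partial\wh H|\le CR^{1/2}$. The first bound now follows from $\partial\rho=-\frac12\rho\,\partial h$ and $|\partial\chi|\le CR^{-1}(|\partial\wh H|+|\partial h|)$. The second holds because all derivatives of $U$ and $\cF$ are polynomially bounded in $R$ on $\supp\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{unique}}
Because of the symmetry $J$, it suffices to show that $(z+S)\cD$ is dense in $\sK$ for some $z>0$. Let $u\in\sK$ be orthogonal to this set, and put $\phi=\Pi(Gu)$. By \eqref{QLP},
\begin{equation}\label{defect}
 (u,(z+L)\varphi)=(u,LP\varphi)=-\bigl(\phi,(\nabla_p+\tfrac12p)\Pi\varphi\bigr)
\end{equation}
for $\varphi\in C_c^\infty$. By approximation this holds for all compactly supported $\varphi$ in the Sobolev space $H^1$. Let $\phi_R=\phi\,1_{\Omega_R}$. Lemma \ref{cutoff} (iii) gives $\|\phi_R\|\le Cr\|u\|$.

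Let $L_R$ be the Liouville operator of a potential $U_R$ with $\nabla U_R=\zeta(U/4R)\nabla U$. Then $L_R=L$ on $\supp\chi$, and $|\nabla^2U_R|\le Cr^2$ by Lemma \ref{gradient}. For $e^{-r/8}\le\ve\le e^{-r/16}$ put
\[
 w=\chi u,\qquad v=(I+\ve N)^{-1}w,\qquad \omega=\Pi(\chi v).
\]
The function $v$ belongs to $H^2$ and decays exponentially together with its derivatives. Also $\|v\|\le\|u\|$, $\|\partial v\|\le\ve^{-1/2}\|u\|$, and $\supp\omega\subset\Omega_R$. With $\varphi=\chi v$, \eqref{defect} becomes
\begin{equation}\label{energy}
 z(w,v)=-(u,(L\chi)v)-(w,L_Rv)-(\phi_R,\nabla_p\omega)-\tfrac12(p\cdot\phi_R,\omega).
\end{equation}

\textit{The first two terms.}
The first term is at most $C\|u\|^2$ in modulus. In the second write $w=v+\ve Nv$. The skew-symmetry of $L_R$ gives
\[
 \RE(w,L_Rv)=\ve\,\RE\sum_j(\partial_jv,[\partial_j,L_R]v).
\]
Each $[\partial_j,L_R]$ is a combination of the $\partial_k$ with coefficients bounded by $Cr$. Hence
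\begin{equation}\label{second}
 |\RE(w,L_Rv)|\le Cr\ve\|\partial v\|^2 .
\end{equation}

\textit{The last two terms.}
Multiply $w=v+\ve Nv$ by $\chi\rho$ and integrate over $(y,\eta)$. This gives
\[
 (I+\ve\wh N)\omega=\Pi(\chi^2u)-\ve Y,
\]
where
\[
 Y=\int\bigl(2\wh\partial(\chi\rho)\cdot\wh\partial v+\check\partial(\chi\rho)\cdot\check\partial v-v\wh N(\chi\rho)\bigr)dy\,d\eta .
\]
By Lemma \ref{cutoff} (iv), $\|Y\|\le C\|\partial v\|+CR^C\|u\|$. Using also Lemma \ref{cutoff} (ii), we get
\[
 |(p\cdot\phi_R,\omega)|\le CR^C(e^{-r/4}+\ve^{1/2})\|u\|^2 .
\]
Put $\phi_{R,\ve}=\wh N^{1/2}(I+\ve\wh N)^{-1}\phi_R$, so that $\|\phi_{R,\ve}\|\le\ve^{-1/2}\|\phi_R\|$. Then
\[
\begin{split}
 |(\phi_R,\nabla_p\omega)|&\le\|\phi_{R,\ve}\|\bigl(\|\Pi(\chi^2u)\|+\ve\|Y\|\bigr)\\
 &\le C\ve\|\phi_{R,\ve}\|\,\|\partial v\|+CR^C(\ve^{-1/2}e^{-r/4}+\ve^{1/2})\|u\|^2 .
\end{split}
\]
In the chosen range of $\ve$, all terms containing $R^C$ are at most $CR^Ce^{-r/32}\|u\|^2\le C\|u\|^2$. Thus \eqref{energy} and \eqref{second} imply
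\begin{equation}\label{before}
 z(w,v)\le C\|u\|^2+Cr\ve\|\partial v\|^2+C\ve\|\phi_{R,\ve}\|\,\|\partial v\| .
\end{equation}

\textit{Averaging.}
Since $\int_0^\infty t(1+\ve t)^{-2}d\ve=1$ for $t>0$, the spectral theorem gives
\[
 \int_0^\infty\|\partial v\|^2d\ve\le\|u\|^2,\qquad \int_0^\infty\|\phi_{R,\ve}\|^2d\ve\le Cr^2\|u\|^2 .
\]
Integrate \eqref{before} against the probability measure $16\,d\ve/(r\ve)$ on $[e^{-r/8},e^{-r/16}]$. By the Cauchy--Schwarz inequality the right-hand side becomes at most $C\|u\|^2$. On the left,
\[
 (w,v)\ge\bigl(\chi u,(I-e^{-r/16}\Delta)^{-1}\chi u\bigr)\longrightarrow\|u\|^2\qquad(R\to\infty).
\]
Therefore $z\|u\|^2\le C\|u\|^2$, and $u=0$ if $z>C$. The remaining assertions follow from Lemma \ref{basic} (ii). \qed

\subsection{Examples}

\begin{proposition}\label{examples}
Condition \eqref{growth} holds in each of the following cases:
\begin{enumerate}
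\item $U=V(x)+W(x,y)$ with $|\nabla_xW|\le CU^{1/2}$ and $|\nabla^2U|\le CU^2$; in particular, whenever $\nabla^2U$ is bounded;
\item $U$ is convex and $|\nabla^2U|\le CU^{1/2}$; in particular, for the Fermi--Pasta--Ulam chain
\[
 U=1+\sum_{j=0}^{m+n}\Bigl(\tfrac12(q_{j+1}-q_j)^2+\tfrac\beta4(q_{j+1}-q_j)^4\Bigr),\qquad\beta>0,
\]
with $q_0=q_{m+n+1}=0$ and any choice of resolved particles;
\item $U=1+\frac12(x^2+y^2+x^2y^2)$, which is Hald's system \cite{CHK}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $G=\nabla_xW-\int(\nabla_xW)\rho^2dy\,d\eta$. Apply Lemma \ref{moments} (iii) with $R=\max\{1,\cF(x)\}$, which is at most $CU(x,y)$ by \eqref{Fbounds}. This gives $|G|\le CU^{1/2}$, so one can take $\nu=1$. If $\nabla^2U$ is bounded, take $V=0$ and use Lemma \ref{gradient}.

(2) By Lemma \ref{gradient}, $\log U$ is Lipschitz. By Pr\'ekopa's theorem \cite{P} on marginals of log-concave functions, $\cF$ is convex. Assume $G\ne0$ at $(x,y)$ and let $x'=x-G/|G|$. Then \eqref{Fbounds} and Taylor's formula give
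\[
 -CU^{1/2}\le U(x',y)-\cF(x')\le U-\cF-|G|+CU^{1/2},
\]
where the unmarked functions are evaluated at $(x,y)$. So one can take $\nu=1/2$.

(3) Here $|\nabla^2U|\le CU$ and $G=xy^2-x/(1+x^2)$. Up to a constant,
\[
 U-\cF=\tfrac12(1+x^2)y^2-\tfrac12\log(1+x^2).
\]
Since $2|x|\le1+x^2$, one can again take $\nu=1/2$.
\end{proof}

\section{A Hamiltonian system with many orthogonal dynamics}

In this section $U$ is given by \eqref{Ugamma}. Let $O_t$ be the rotation of $\dR^2$ by the angle $t$, and put
\[
 b(y)=y_1e^{-|y|^2},\qquad b_\theta(y)=b(O_{-\theta}y),\qquad E=\tfrac12(p^2+x^2).
\]
Then $U=2+\frac12(x^2+|y|^2)+b_{\theta(x)}(y)$. Let $\mu$ be the standard Gaussian measure on $\dR^2$ and $Z=\int e^{-b}d\mu$. By rotation invariance, $\cF-\frac12x^2$ is constant, and
\begin{equation}\label{rhoG}
 \rho^2dy\,d\eta=Z^{-1}e^{-b_\theta(y)}d\mu(y)\,d\mu(\eta),\qquad G=\theta'(x)\,\partial_\theta b_\theta(y).
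\end{equation}

\begin{theorem}\label{counter}
If $\gamma\le2$, the orthogonal dynamics and the weak solutions are unique. If $\gamma>2$, then $\dim\sE=\infty$. In that case there are infinitely many reversible unitary orthogonal dynamics, and their memory kernels are pairwise different. Moreover, weak solutions are not unique for some initial value in $\sN$, even if \eqref{weak} is required for all $v\in\dom L\cap\sK$.
\end{theorem}

\begin{remark}
For $\gamma\ge2$ one has $|\nabla^2U|\le CU^{\gamma-1}$ and $|G|\le CU^{(\gamma-1)/2}$. Taking $\gamma$ close to $2$ shows that, for every $\nu\in(\frac12,1]$, Theorem \ref{unique} becomes false if $U^{1/2}$ in \eqref{growth} is replaced by any higher power of $U$.
\end{remark}

The proof constructs a wave whose energy $E$ grows in proportion to the angle $\theta(x)$, although the Hamiltonian flow conserves $H$. For $\gamma>2$ this wave reaches infinity in finite time. Escape in finite time is a familiar obstruction to essential selfadjointness; cf.\ \cite{RR}.

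\subsection{Zeros of a compressed resolvent}
The operator $M=-i(y_1\partial_{y_2}-y_2\partial_{y_1})$ is selfadjoint in $L^2(\mu)$ with spectrum $\dZ$, and
\[
 ((M-\alpha)^{-1}f)(y)=\frac{i}{1-e^{2\pi i\alpha}}\int_0^{2\pi}e^{i\alpha t}f(O_{-t}y)\,dt,\qquad\alpha\notin\dZ .
\]
For $s\in\dC$ define
\[
 \Phi_{\alpha,s}=e^{sb}(M-\alpha)^{-1}e^{-sb},\qquad \cN(\alpha,s)=\int\Phi_{\alpha,s}\,e^{-b}d\mu ,
\]
where the resolvent is applied to the function $e^{-sb}$. The function $\Phi_{\alpha,s}$ and all its derivatives in $y,\alpha,s$ are bounded in $y$, locally uniformly in $(\alpha,s)$. Moreover,
\begin{equation}\label{Phieq}
 (M-\alpha)\Phi_{\alpha,s}-s(Mb)\Phi_{\alpha,s}=1 .
\end{equation}

\begin{lemma}\label{zeros}
There are a compact interval $I_0$ with nonempty interior and a smooth function $\alpha:I_0\to(0,1)$ such that $\alpha'<0$ and $\cN(\alpha(\kappa),\frac12+i\kappa)=0$ for $\kappa\in I_0$.
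\end{lemma}

\begin{proof}
For $s=\frac12+i\kappa$ we have $s-1=-\bar s$. So $\cN(\cdot,s)$ is a compressed resolvent of $M$:
\[
 \cN(\alpha,s)=\bigl((M-\alpha)^{-1}e^{-sb},e^{-sb}\bigr)_{L^2(\mu)}=\sum_{j\in\dZ}\frac{w_j(\kappa)}{j-\alpha}.
\]
Here $w_j(\kappa)$ is the squared norm of the projection of $e^{-sb}$ onto $\ker(M-j)$. Complex conjugation and the reflection $y_2\mapsto-y_2$ both interchange $j$ and $-j$. Hence $w_j(-\kappa)=w_j(\kappa)$.

Clearly $w_0(0)>0$. Also $w_1(0)>0$, because $\int_0^{2\pi}e^{-t\cos\varphi}\cos\varphi\,d\varphi<0$ for $t>0$. Thus, for small $|\kappa|$, the function $\cN(\cdot,s)$ increases from $-\infty$ to $+\infty$ on $(0,1)$, with positive derivative. Its only zero $\alpha(\kappa)$ in $(0,1)$ is a smooth even function of $\kappa$.

This function is not constant. Otherwise the entire function $\cN(\alpha(0),\cdot)$ would vanish on a segment, hence identically, whereas $\cN(\alpha,0)=-Z/\alpha\ne0$. Being even and nonconstant, $\alpha$ has negative derivative on some interval.
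\end{proof}

\subsection{Proof of Theorem \ref{counter}}
For $\gamma\le2$ we have $|\nabla^2U|\le CU$ and $|G|\le CU^{1/2}$, so Theorem \ref{unique} applies. Let $\gamma>2$.

\textit{Step 1: wave packets.}
Write $\Phi_\kappa=\Phi_{\alpha(\kappa),\frac12+i\kappa}$. For a nonzero $\sigma\in C_c^\infty(\operatorname{int}I_0)$ put
\[
 \Psi(\theta,E,y)=\int\sigma(\kappa)\,e^{i(\kappa E+\alpha(\kappa)\theta)}\,\Phi_\kappa(O_{-\theta}y)\,d\kappa .
\]
Lemma \ref{zeros} gives $\int\Psi e^{-b_\theta}d\mu=0$. Since $\partial_\theta[f(O_{-\theta}y)]=-i(Mf)(O_{-\theta}y)$, equation \eqref{Phieq} gives
\[
 \partial_\theta\Psi-(\partial_\theta b_\theta)(\partial_E+\tfrac12)\Psi
 =-i\int\sigma(\kappa)e^{i(\kappa E+\alpha(\kappa)\theta)}d\kappa=:g(\theta,E).
\]
The right-hand side does not depend on $y$. Now substitute $\theta=\theta(x)$ and $E=\frac12(p^2+x^2)$. Since $LE=-pG$, formulas \eqref{Lh} and \eqref{rhoG} yield
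\begin{equation}\label{LPsi}
 L(\rho\Psi)=p\,\theta' g\,\rho+\rho\,\eta\cdot\nabla_y\Psi .
\end{equation}
By Plancherel's theorem in $E$, for every $\theta$,
\begin{equation}\label{planch}
 \int_\dR\|\rho\Psi\|_*^2\,dE=c_\sigma>0,\qquad \int_\dR\|\rho\,\eta\cdot\nabla_y\Psi\|_*^2\,dE\le C,
\end{equation}
where $c_\sigma$ does not depend on $\theta$. Choose $c_1,c_2>0$ with $2c_1\le-\alpha'\le c_2/2$ on $I_0$. If $E/\theta\notin[c_1,c_2]$, then $|E+\alpha'\theta|\ge c(|E|+\theta)$. Repeated integration by parts in $\kappa$ then gives, for every $k$ and uniformly in $y$,
\begin{equation}\label{decay}
 |\Psi|\le C_k(|E|+\theta)^{-k},\qquad \theta\ge1,\quad E/\theta\notin[c_1,c_2].
\end{equation}

\textit{Step 2: localization.}
Let $\zeta_0\in C_c^\infty(0,\infty)$ satisfy $0\le\zeta_0\le1$ and $\zeta_0=1$ near $[c_1,c_2]$. Put
\[
 \xi(x,p)=(1-\zeta(x/x_0))\,\zeta_0(E/\theta(x))\,1_{\{p>0\}},\qquad \psi=\xi\rho\Psi .
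\]
Since $\gamma>2$, we can fix $x_0$ so large that $cx^\gamma\le p^2\le Cx^\gamma$ on $\supp\xi$. In particular $\xi$ is smooth. Using $dp=dE/p$ and \eqref{planch}, we obtain
\[
 \|\psi\|^2\le C\int_{x_0}^\infty x^{-\gamma/2}dx<\infty .
\]
Also $\Pi\psi=0$, so $\psi\in\sK$. By \eqref{LPsi},
\[
 L\psi=\xi p\,\theta'g\,\rho+\psi_1,\qquad \psi_1=\xi\rho\,\eta\cdot\nabla_y\Psi+(L\xi)\rho\Psi .
\]
Here $\psi_1\in\sH$. For its first term this follows from \eqref{planch} as before. In the second term $L\xi$ grows at most polynomially, and outside a bounded set of $(x,p)$ it is supported where \eqref{decay} holds.

Let $\zeta_R(x)=\zeta(x/R)$ with $R$ large. The function $\zeta_R\psi$ has compact support in $(x,p)$ and belongs to $\dom L\cap\sK$. The projection $Q$ annihilates the term containing $g$, and therefore
\begin{equation}\label{Spsi}
 S(\zeta_R\psi)=Q(\zeta_R\psi_1)+p\,\zeta_R'\psi .
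\end{equation}
Since $\RE(S(\zeta_R\psi),\zeta_R\psi)=0$ and $p\,dp=dE$,
\[
 \RE(\zeta_R^2\psi_1,\psi)=-\int\zeta_R\zeta_R'\Bigl(\int\zeta_0(E/\theta)^2\|\rho\Psi\|_*^2\,dE\Bigr)dx .
\]
By \eqref{planch} and \eqref{decay} the inner integral tends to $c_\sigma$ as $x\to\infty$. Hence
\begin{equation}\label{flux}
 \RE(\psi_1,\psi)=c_\sigma/2>0 .
\end{equation}

\textit{Step 3: the boundary term.}
We claim that
\begin{equation}\label{bdry}
 (p\,\zeta_R'\psi,v)\to0\quad(R\to\infty)\qquad\text{for every } v\in\dom L .
\end{equation}
By \eqref{planch}, $\|p\,\zeta_R'\psi\|^2\le CR^{\gamma/2-1}$. Let
\[
 \Sigma_R=\{(x,p)\in\supp\xi,\;R\le x\le2R,\;|y|+|\eta|\le R\}.
\]
The part of $p\,\zeta_R'\psi$ outside $\Sigma_R$ tends to $0$ in norm, because $\Psi$ is bounded and $\rho$ has Gaussian decay. So \eqref{bdry} follows from the estimate
\begin{equation}\label{trace}
 \int_{\Sigma_R}|v|^2\le CR^{1-\gamma/2}\int_{\{H\ge cR^\gamma\}}(|v|^2+|Lv|^2),
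\end{equation}
since the last integral tends to $0$.

To prove \eqref{trace}, consider a trajectory of the flow $\Gamma_t$ which is in $\Sigma_R$ at time $0$. On it $H\ge cR^\gamma$. The derivative of $(|y|^2+|\eta|^2)^{1/2}$ is bounded by $\sup|\nabla b|$, and $|\dot x|\le\sqrt{2H}$. So for $|t|\le\frac12$,
\[
 |y|^2+|\eta|^2\le CR^2,\qquad \tfrac12x^2\le4R^2+\tfrac12H .
\]
Hence $\frac12p^2\ge\frac12H-CR^2\ge\frac14H$ when $R$ is large, and so $\dot x\ge cR^{\gamma/2}$. It follows that, during the time interval $[0,\frac12]$, any trajectory spends at most the time $CR^{1-\gamma/2}$ in $\Sigma_R$. The flow preserves $H$ and the Lebesgue measure. For $v\in C_c^\infty$ this gives
\[
 \frac12\int_{\Sigma_R}|v|^2=\int\!\!\int_0^{1/2}(1_{\Sigma_R}|v|^2)\circ\Gamma_t\,dt
 \le CR^{1-\gamma/2}\int_{\{H\ge cR^\gamma\}}\sup_{0\le t\le1/2}|v\circ\Gamma_t|^2 .
\]
The supremum is at most $C\int_0^{1/2}(|v|^2+|Lv|^2)\circ\Gamma_t\,dt$. This proves \eqref{trace} for $v\in C_c^\infty$, and by density for all $v\in\dom L$.

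\textit{Step 4: conclusion.}
For $v\in\dom S$, \eqref{Spsi} and \eqref{bdry} give
\[
 (\psi,Sv)=-\lim_{R\to\infty}(S(\zeta_R\psi),v)=-(Q\psi_1,v).
\]
Thus $\psi\in\dom S^*$, and $\RE(S^*\psi,\psi)=-c_\sigma/2<0$ by \eqref{flux}. In particular $\psi\notin\dom\overline S$. The vector $\psi$ depends linearly on $\sigma$, and $\sigma\ne0$ was arbitrary. So $\dom S^*/\dom\overline S$ is infinite-dimensional. By von Neumann's formula its dimension is $2\dim\sE$, whence $\dim\sE=\infty$.

The other assertions follow from Theorem \ref{param}, Theorem \ref{memory} (ii), and Lemma \ref{basic} (i). \qed

\appendix
\section{Estimates for the conditional measure}

\begin{lemma}\label{moments}
For all $x$ and $y$,
\begin{equation}\label{Fbounds}
 c|x|^\delta-C\le\cF(x)\le U(x,y)+C\log U(x,y)+C .
\end{equation}
Let $R\ge1$, $\cF(x)\le2R$, $k\ge0$, and $\Lambda=1+|y|+|\eta|$. Then, with constants depending on $k$ and on the order of the derivative:
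\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item $|x|$, $\int\Lambda^k(\rho+\rho^2)\,dy\,d\eta$, and each derivative of $\cF$ at $x$ are at most $CR^C$ in modulus;
\item $\int_{\{h>r\}}\Lambda^k\rho^2dy\,d\eta\le CR^Ce^{-r/2}$ for $r\ge0$;
\item $\int U^k\rho^2dy\,d\eta\le CR^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in \eqref{Fbounds} follows from $U\ge c(|x|^\delta+|y|^\delta)$. By \eqref{conf} and polynomial growth, $|\nabla U|\le CU(q)^C$ on the unit ball around $q$. Hence $U(x,y')\le U(x,y)+C$ for $|y'-y|\le U(x,y)^{-C}$. Integration over this ball gives the upper bound.

(i) The bound for $|x|$ follows from \eqref{Fbounds}. Put $H_0=U+\frac12|\eta|^2=h+\cF$. The set $\{H_0\le4R\}$ lies in a ball of radius $CR^C$. There we use $\int\rho^2dy\,d\eta=1$ and the Cauchy--Schwarz inequality. On the complement $h\ge H_0/2$, so $\rho\le e^{-c|y|^\delta-c|\eta|^2}$. This bounds the integral. The derivatives of $\cF$ are polynomials in the $\rho^2$-averages of products of derivatives of $U$, so they satisfy a bound of the same kind.

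(ii) Use (i) and the inequality $\rho^2\le e^{-r/2}\rho$ on $\{h>r\}$.

(iii) Where $h\le R$ we have $U\le3R$. On the remaining set apply (ii) with $r=R$.
\end{proof}

\begin{lemma}\label{gradient}
If $|\nabla^2U|\le C_0U^\beta$ with $\beta\ge0$, then $|\nabla U|^2\le2C_0U^{1+\beta}$.
\end{lemma}

\begin{proof}
This is the usual proof of Glaeser's inequality. Fix $q$, and put $A=C_0U(q)^\beta$ and $d=|\nabla U(q)|>0$. Move from $q$ with unit speed in the direction $-\nabla U(q)$. As long as $U\le U(q)$, Taylor's formula gives $U\le U(q)-td+At^2/2$. This bound is smaller than $U(q)$ for $0<t\le d/A$, so it persists up to $t=d/A$. Hence $0\le U(q)-d^2/(2A)$.
\end{proof}

\end{document}
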